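\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Formation of ultrashort pulses with photon-number fluctuations\\ below the limit of the Kerr interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent light that undergoes self-phase modulation once, passes a dispersive element and is counted in a time window is considered. For a fast nonlinearity, the lowest Mandel parameter is found and is shown to be approached by phase modulation of the input alone. For an inertial nonlinearity, the same scheme goes below the variance $0.41K^{1/3}$ of the best displaced Kerr state with $K$ photons. The variance is bounded independently of $K$ for a periodic triangular response. For an undamped Raman vibration, with its quantum noise included, it grows no faster than $(K\ln K)^{1/10}$.
\end{abstract}
\maketitle

Ultrashort pulses (USPs) with a well-defined number of photons are of interest wherever a fast measurement is limited by shot noise. Self-phase modulation (SPM) is a convenient starting point for their formation, since it needs no second pump field. It conserves the number of photons, however, and a linear device must follow it to convert the phase correlations into a reduction of photon noise.

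The best studied device is an interferometer \cite{KY}. It gives a displaced Kerr state, whose variance for a mean number of photons $K$ cannot be made smaller than about $0.413K^{1/3}$, whatever the strength of the nonlinearity \cite{Singh}. Smaller fluctuations have been predicted for a squeezed input \cite{Sundar} and for several alternating Kerr and displacement stages \cite{Li,Meher}. In the numerical results of Ref.~\cite{Li}, the probability of the desired number of photons falls as $K^{-0.159}$, $K^{-0.080}$ and $K^{-0.047}$ for one, two and three stages. A spectral filter is a simpler device \cite{Friberg}, but for a fundamental soliton the optimum filter yields only about $6.5$~dB of suppression \cite{Lev}. Shaping of the input has been proposed as a way to improve filtering schemes \cite{Uddin,Sloan}.

Popescu and Chirkin \cite{PC1} proposed to follow SPM by a dispersive medium and to count photons during a time $\mathcal T$. For a Gaussian pulse of duration $\tau_p\gg\mathcal T$ and peak nonlinear phase $\psi_0$, they found the Mandel parameter $Q_{\min}=-(\mathcal T/\tau_p)\psi_0^2$. This estimate is restricted to weak suppression, because $Q\ge-1$ always. Here we keep their scheme and allow the input and the window to be chosen. We first find the optimum in their regime, Eq.~(\ref{opt}). We then show, without linearization, that a single passage through an inertial medium is not subject to the $K^{1/3}$ limit, Eqs.~(\ref{tri}) and (\ref{raman}). The mechanism is an ordering of the photons in frequency. It is akin to the suppression of shot noise in electron beams by an interaction and a dispersive section \cite{Ratner}, and to number filtering by a photon-dependent group delay \cite{Lauk}.

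In the theory of Refs.~\cite{PC1,PC2}, the field at the output of the nonlinear medium is
\begin{equation}\label{spm}
\hat A(t,l)=\exp\Big[i\gamma\!\int\! H(|t-t'|)\,\hat n_0(t')\,dt'\Big]\hat A_0(t),
\end{equation}
where $\hat n_0=\hat A_0^+\hat A_0$ and $H$ is the response function. Equivalently, the $N$-photon wave function is multiplied by $e^{i\Phi}$ with $\Phi=\gamma\sum_{j<k}H(|t_j-t_k|)$. We call $g=\gamma\max|H|$ the phase per photon. The dispersive medium has the Green function $G\propto\exp(-it^2/2k_2z)$.

Let us give the input the chirp $\exp(it^2/2k_2z)$, which commutes with SPM and will not be written again. The dispersive medium then performs a Fourier transformation: the component $e^{ipt}$ arrives at the time $-k_2zp$. The number of photons in the window is therefore
\begin{equation}\label{count}
\hat N_{\mathcal T}=\int\hat A^+(t,l)\,(\Pi\hat A)(t,l)\,dt,
\end{equation}
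where $\Pi$ projects onto a band of frequencies $p$. The output duration is $|k_2z|$ times the bandwidth, so it can be short even for a long input. A half-line of frequencies is understood as a limit of wide bands. As usual, $Q=\langle\Delta\hat N_{\mathcal T}^2\rangle/\langle\hat N_{\mathcal T}\rangle-1$. The input is always coherent, and losses are neglected.

Let us begin with the regime of Ref.~\cite{PC1}, in which the phase per photon is small and the relaxation time is the shortest time in the problem. Linearization of (\ref{spm}) gives
\begin{equation}
\hat A(t,l)=e^{i\varphi}\big[\sqrt{\bar n}+\hat u+i(\hat v+2\psi\hat u)\big].
\end{equation}
Here $\bar n(t)$ is the mean photon flux, $\psi(t)\propto\bar n(t)$ is the nonlinear phase, and $\hat u,\hat v$ are vacuum quadratures of spectral density $1/4$. The phase $\varphi(t)$ can be set at will at the input. Write $\alpha=\sqrt{\bar n}\,e^{i\varphi}$, and define $w(t)$ on the pulse by $\Pi\alpha=w\alpha$. From (\ref{count}) one gets
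\begin{gather}
\langle\hat N_{\mathcal T}\rangle=\int\bar n\,w\,dt\ge\int\bar n\,|w|^2dt,\label{mean}\\
Q\,\langle\hat N_{\mathcal T}\rangle=\int\bar n\,E_\psi(w)\,dt,\label{lin}\\
E_\psi(w)=4\psi\,{\rm Re}\,w\;{\rm Im}\,w+4\psi^2({\rm Im}\,w)^2.\nonumber
\end{gather}
For a short window, the first term of $E_\psi$ is the quantity calculated in Ref.~\cite{PC1}. The second, positive term does not appear there.

The smallest eigenvalue of the quadratic form $E_\psi$ is $-q(\psi)$, and its eigenvector is $e^{i\vartheta}$, where
\begin{equation}
q(\psi)=2\psi\big(\sqrt{1+\psi^2}-\psi\big),\quad
\tan\vartheta=\psi-\sqrt{1+\psi^2}.
\end{equation}
This is the familiar degree of quadrature squeezing \cite{SH}. Since $q$ increases with $\psi$, Eqs.~(\ref{mean}) and (\ref{lin}) give $Q\ge-q(\psi_0)$.

For a rectangular pulse one can say more. Let $\eta$ be the transmitted fraction of its energy. Over the pulse, $w$ has the real mean $\eta$ and $|w|^2$ has a mean not above $\eta$. The mean of $E_{\psi_0}(w)$ equals that of $E_{\psi_0}(w-\eta)$, whence
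\begin{equation}\label{low}
Q\ge-(1-\eta)\,q(\psi_0).
\end{equation}
Both bounds hold for any passive device, $0\le\Pi\le1$. Equality in (\ref{low}) requires $w$ to remain on the line $w=\eta+\rho e^{i\vartheta}$, with $\rho$ real and $\vartheta=\vartheta(\psi_0)$. We now show that a single edge of the window can achieve this for any $0<\eta<1$.

As $w$ runs along that line, the point
\begin{align}
w(1-w^*)={}&\eta(1-\eta)+(1-2\eta)\rho\cos\vartheta\nonumber\\
&-\rho^2+i\rho\sin\vartheta\label{par}
\end{align}
describes a parabola that encloses the origin. Let $F_f$ be its focus. The unit disc $|\zeta|<1$ is mapped conformally onto the interior of the parabola by
\begin{equation}
F(\zeta)=F_f-\frac{\sin^2\vartheta}{\pi^2}\ln^2\frac{1+\sqrt\xi}{1-\sqrt\xi},
\end{equation}
where $\xi(\zeta)$ is an automorphism of the disc, chosen so that $F(0)=0$. The only singularity of $F$ is of logarithmic type, so $F$ belongs to the Hardy class $H^2$ \cite{Duren}.

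On the circle $\zeta=e^{i\theta}$, put $\rho(\theta)={\rm Im}\,F/\sin\vartheta$ and $w(\theta)=\eta+\rho e^{i\vartheta}$, so that $F=w(1-w^*)$. The mean of $F$ over the circle is $F(0)=0$. By (\ref{par}), the means of $\rho$ and $\rho^2$ are then $0$ and $\eta(1-\eta)$. Define
\begin{equation}
m_+(\zeta)=\exp\int_0^{2\pi}\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,\ln|w(\theta)|\,\frac{d\theta}{2\pi}.
\end{equation}
This function belongs to $H^2$ and has modulus $|w|$ on the circle. Its reciprocal is bounded, because $|w|\ge\eta|\sin\vartheta|$. The function $m(\theta)=m_+/w$ has unit modulus, and
\begin{equation}
(m-m_+)^*=\frac{|w|^2}{m_+}\,\frac{1-w^*}{w^*}=\frac{F}{m_+}.
\end{equation}
The right-hand side belongs to $H^2$ and vanishes at $\zeta=0$. Hence $m-m_+$ contains only negative harmonics, and the nonnegative harmonics of $m$ add up to exactly $wm$.

Take $e^{i\varphi}=m(\Omega t)$ on a time interval $I$ and $e^{i\varphi}=e^{-i\Omega t}$ outside it, and let $\Pi$ pass $p>-\Omega/2$. As $\Omega\to\infty$, the function $\Pi\alpha$ approaches $w(\Omega t)\alpha$ on $I$ and zero elsewhere, in the mean square. This is clear with a trigonometric polynomial in place of $m$, and it follows for $m$ by approximation, since $\Pi$ does not increase norms. Averaging over $\theta$ in (\ref{mean}) and (\ref{lin}), we obtain
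\begin{equation}
Q\to(1-\eta)\,\frac{\int_I\bar n\,E_{\psi(t)}(e^{i\vartheta})\,dt}{\int_I\bar n\,dt}.
\end{equation}
For a rectangular pulse that fills $I$, this is equality in (\ref{low}). For any continuous envelope, including the Gaussian one, we shrink $I$ to the peak and let $\eta\to0$. The optimum over input phases and windows is thus
\begin{equation}\label{opt}
\inf Q=-2\psi_0\big(\sqrt{1+\psi_0^2}-\psi_0\big).
\end{equation}
Smooth phases suffice, since (\ref{mean}) and (\ref{lin}) are continuous under mean-square changes of $\varphi$. The whole quadrature squeezing can therefore be converted into number squeezing without an interferometer.

Let us now abandon the linearization and make use of the inertia of the medium. The input will contain $J$ weak subpulses of equal energy, separated by $L$ periods of a periodic response function. The symbol $x$ denotes time measured from the centre of a subpulse. Two simplifications serve for both media considered below.

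First, the state after the medium, written in the variables $x$, does not depend on $L$. By the Riemann--Lebesgue lemma, the matrix elements of $\Pi$ between different subpulses tend to zero as $L\to\infty$. The first two moments of $\hat N_{\mathcal T}$ are expressed through traces of $\Pi$ and $\Pi\otimes\Pi$ with fixed one- and two-photon density matrices. They consequently tend to the values they would have if each subpulse had a filter of its own. It is enough to treat this limit and to take a large finite $L$ at the end. In the limit, $\hat N_{\mathcal T}$ commutes with the photon numbers of the subpulses, so we may fix these numbers and average over their Poisson distributions afterwards.

Second, $|\hat N_{\mathcal T}-K|\le K+N$, where $K$ is the desired integer count and $N$ is the total number of photons, whose mean $\bar N$ will be of order $K$. By the Cauchy--Schwarz inequality, configurations of total probability $O(K^{-5})$ contribute only $o(1)$ to $\langle(\hat N_{\mathcal T}-K)^2\rangle$ and can be discarded. Some weak subpulse holds two photons with probability at most $\bar N^2/2J$. We take $J$ so large that this event can be discarded too.

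Let $\gamma H$ in (\ref{spm}) be a triangular wave of amplitude $g\ge K^{-1/3}$ and period $\tau$, lasting at least as long as the train. With $\epsilon=\tau/8$ and $\nu=g/\epsilon$, we have
\begin{equation}\label{resp}
\gamma H(k\tau+x)=\nu x/2,\qquad|x|\le2\epsilon,
\end{equation}
for integers $k$ with $k\tau+x\ge0$. Each subpulse is in the mode $f(x)=\epsilon^{-1/2}\cos(\pi x/2\epsilon)$, $|x|\le\epsilon$. We take $\bar N=K+3K^{3/4}$ and the band $|p|<K\nu/2$. Number the photons $r=0,\dots,N-1$ in order of arrival. Then
\begin{equation}
\Phi=\frac\nu2\sum_{r>r'}(x_r-x_{r'})=\nu\sum_r\Big(r-\frac{N-1}2\Big)x_r.
\end{equation}
The photons remain in a product state, and their frequencies, in units of $\nu$, are $r-(N-1)/2+y_r$. The $y_r$ are independent and symmetrically distributed, with standard deviation $s=\pi/2g$. The frequencies thus form a randomly perturbed lattice, a classical example of a point process with bounded number variance \cite{Gacs}. A fluctuation of $N$ changes the length of this lattice but not its spacing.

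Let $R(y)$ be the distribution function of $y_r$, and put $r_0=(N-1-K)/2$. Apart from negligible configurations, $r_0\ge K^{3/4}$. The photons are counted independently, with probabilities
\begin{equation}
\chi_r=R(r_0+K-r)-R(r_0-r).
\end{equation}
The sum of $\chi_r$ over all integers $r$ is exactly $K$. Chebyshev's inequality gives $1-R(y)\le s^2/2y^2$ for $y>0$, so the absent terms $r<0$ and $r\ge N$ amount to at most $s^2/r_0=O(K^{-1/12})$. The mean count is therefore $K+o(1)$.

For the variance, note that $\chi_r(1-\chi_r)$ does not exceed the sum of the values of $R(1-R)$ at the two edges. The function $R(1-R)$ is unimodal and not above $1/4$. Its integral is $\frac12\langle|y_0-y_1|\rangle\le s/\sqrt2$. Hence $\sum_r\chi_r(1-\chi_r)\le\sqrt2\,s+1/2$. For all $K$ above an absolute constant, we arrive at
\begin{equation}\label{tri}
\big\langle(\hat N_{\mathcal T}-K)^2\big\rangle\le\frac{\pi}{\sqrt2\,g}+1.
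\end{equation}

This bound does not depend on $K$, and the transmitted fraction of the energy tends to unity. At fixed $g$, the probability of the most likely count stays bounded away from zero as $K\to\infty$. Only relation (\ref{resp}) was used, modulo $2\pi$ and up to an additive constant and a sign. The argument therefore also covers the usual law $H\propto e^{-t/\tau_r}$ in the limit $\tau_r\to\infty$ at fixed slope $\nu/2$. There the spacing of the subpulses is a multiple of $4\pi/|\nu|$ and $g$ is replaced by $\epsilon|\nu|$, although the phase per photon is no longer small.

The triangular response is a special one, and Eq.~(\ref{spm}) contains neither causal ordering nor the noise of the medium. We therefore turn to a single undamped Raman vibration, described by the causal model of Ref.~\cite{Boivin} and driven resonantly by the train, as in Ref.~\cite{Weiner}. Let its period be $2\pi$ and its coordinate be $\hat X(t)=\hat X\cos t+\hat P\sin t$, with $[\hat X,\hat P]=ig$. It is initially thermal, $\langle\hat X^2\rangle=\langle\hat P^2\rangle=g(n_T+1/2)$. A photon that passes at time $t$ applies the operator $e^{i\hat X(t)}$, so that the exponential in (\ref{spm}) is replaced by
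\begin{equation}\label{causal}
\exp\Big[i\hat X(t)+ig\!\int_{-\infty}^t\!\sin(t-t')\,\hat n_0(t')\,dt'\Big].
\end{equation}
We assume that $K$ is large and $K^{-1/3}\le g\le1$, and we set
\begin{equation}\label{pars}
M=20\sqrt{K\ln K},\quad\epsilon=(gM)^{-1/5},\quad W=\frac1{g\epsilon}.
\end{equation}
Then $W=M\epsilon^4\ge1$. We also assume $2n_T+1\le1/\epsilon$. Below, $C$ denotes absolute constants.

The window passes $p<0$. A main pulse, confined to $|t|\le1/K$, carries $K-M$ photons on average. Its carrier lies so deep in the pass band that it is counted in full; this limit is taken in the same way as $L\to\infty$. The weak subpulses follow it and carry $2M$ photons on average. The $j$th of them is in the mode
\begin{equation}\label{mode}
f(x)\exp[-ig(K_j+\tfrac12)\sin x],\quad K_j=K-(1-c)\mu_j.
\end{equation}
Here $f(x)=\epsilon^{-1/2}f_1(x/\epsilon)$, and $f_1$ is a fixed smooth, real, even, normalized function supported in $[-1,1]$. Further, $c=\int f^2\cos x\,dx$, and $\mu_j=2M(j-1)/J$ is the mean number of photons in the preceding weak subpulses.

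Apart from negligible configurations, the photon numbers $N_0$ of the main pulse and $N_1$ of the train are within $M/4$ of their means. Number the photons of the train $r=0,\dots,N_1-1$, and let $D$ be the largest value of $|r-\mu_j|$, where $j$ is the subpulse of photon $r$. Doob's inequality for the Poisson process gives $\langle D^4\rangle\le CM^2$.

According to (\ref{causal}), photon $r$ acquires the phase $\hat X(x)+g\sum_k\sin(x-x_k)$, where the sum runs over all earlier photons. We write this phase as $\hat X_r+(gK_j+\beta_r)\sin x+\hat Y_r(x)$, with
\begin{align}
\beta_r&=g(N_0+r-K),\qquad\hat X_r=\hat X-g\sum\nolimits_k\sin x_k,\nonumber\\
\hat Y_r&=\hat X_r(\cos x-1)+\hat P_r\sin x,\nonumber\\
\hat P_r&=\hat P+g\sum\nolimits_{\rm train}(\cos x_k-c)\nonumber\\
&\quad+g\sum\nolimits_{\rm main}(\cos x_k-1)-g(1-c)(r-\mu_j).
\end{align}
One has $e^{i(\hat X_r+\hat Y_r)}=e^{i\hat X_r}e^{i\hat Y_r}e^{(ig/2)\sin x}$, and $e^{i\hat X_r}$ commutes with $\Pi$. The input phase (\ref{mode}) cancels the terms $g(K_j+\frac12)\sin x$. Consequently,
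\begin{equation}
\hat N_{\mathcal T}=N_0+\sum_r\hat\Pi_r,\qquad\hat\Pi_r=e^{-i\hat Y_r}\,\Pi\,e^{i\hat Y_r},
\end{equation}
where $\Pi$ acts on photon $r$, taken in the state $f_r=fe^{i\beta_r\sin x}$. Introduce $\hat\chi_r=\langle f_r|\hat\Pi_r|f_r\rangle$, an operator on the vibration and the earlier photons, and the number $\chi_r^0=\|\Pi f_r\|^2$. Then
\begin{align}
\hat N_{\mathcal T}-K={}&\Big[N_0+\sum_r\chi_r^0-K\Big]+\sum_r(\hat\chi_r-\chi_r^0)\nonumber\\
&+\sum_r(\hat\Pi_r-\hat\chi_r).\label{split}
\end{align}

To estimate these three terms we need a bound on spectral tails. Let $U(x)$ be a smooth, possibly vector-valued function supported in $|x|\le\epsilon$, and put $\|U\|_*=\sum_{k=0}^2\epsilon^k\|U^{(k)}\|$. For $\beta\ge0$ and $p<0$, the phase $\beta\sin x-px$ has a first derivative of at least $(\beta+|p|)/2$ and higher derivatives of at most $\beta$. After two integrations by parts, the Fourier amplitude of $e^{i\beta\sin x}U$ is bounded by $C\epsilon^{-3/2}(\beta+|p|)^{-2}\|U\|_*$. Integrating its square over $p<0$, and using $\|\Pi\|=1$ when $\epsilon\beta\le1$, we find
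\begin{equation}\label{tail}
\|\Pi e^{i\beta\sin x}U\|\le C(1+\epsilon|\beta|)^{-3/2}\|U\|_*.
\end{equation}
For $\beta\le0$ the same is true with $1-\Pi$ in place of $\Pi$. We write $a_r=(1+\epsilon|\beta_r|)^{-3/2}$ and note that $\sum_ra_r\le CW$.

In the first term of (\ref{split}), the integers $\beta_r/g$ run from $N_0-K\le-3M/4$ to at least $M/2-1$. Since $f$ is real, the values of $\chi^0$ at $\beta$ and $-\beta$ add up to unity. By (\ref{tail}), each unpaired value differs from $0$ or $1$ by at most $Ca_r^2$. The first term is thus $1/2+O(W^3/M^2)$. This is $O(\sqrt W)$, because $g\ge M^{-3/4}$.

For the second term, put
\begin{equation}
\delta=g\epsilon^3(\sqrt M+D)+\epsilon\sqrt{g(2n_T+1)}.
\end{equation}
It follows from (\ref{pars}) that $\langle\delta^4\rangle\le CW^{-2}$. For $|x|\le\epsilon$, the operators $\hat Y_r$, $\epsilon\hat Y_r'$ and $\epsilon^2\hat Y_r''$ are real combinations of $\epsilon^2\hat X_r$ and $\epsilon\hat P_r$ with bounded coefficients. Each such combination consists of a thermal quadrature, at most $3M$ independent centred terms of size $O(g\epsilon^3)$, and a remainder not above $C(g\epsilon^3D+g\epsilon)$. Its fourth moment is therefore at most $C\delta^4$.

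The commutator $[\hat Y_r,\hat Y_r']=ig(1-\cos x)$ is a number, so
\begin{equation}
(e^{i\hat Y_r})'=ie^{i\hat Y_r}\big[\hat Y_r'+\tfrac g2(1-\cos x)\big].
\end{equation}
Let $\Psi$ be the state of the other photons and of the vibration, the latter taken in purified form. Differentiating once more, we obtain
\begin{equation}\label{small}
\|\hat Y_r(x)\Psi\|\le C\delta,\quad\|(e^{i\hat Y_r}-1)f\Psi\|_*\le C(\delta+\delta^2).
\end{equation}
For $\beta_r\ge0$ we use the identity
\begin{equation}
\hat\Pi_r-\Pi=e^{-i\hat Y_r}\Pi(e^{i\hat Y_r}-1)+(e^{-i\hat Y_r}-1)\Pi.
\end{equation}
The contribution of its first part to $(\hat\chi_r-\chi_r^0)\Psi$ is bounded by (\ref{tail}) with $U=(e^{i\hat Y_r}-1)f\Psi$. That of the second part is at most $\|\Pi f_r\|\max_{|x|\le\epsilon}\|\hat Y_r(x)\Psi\|$. For $\beta_r<0$ we do the same with $1-\Pi$. In both cases,
\begin{equation}\label{chi}
\|(\hat\chi_r-\chi_r^0)\Psi\|\le C(\delta+\delta^2)\,a_r.
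\end{equation}
The second term of (\ref{split}) thus has norm at most $CW(\delta+\delta^2)$, and its mean square is at most $CW$.

In the third term, the summands are mutually orthogonal. Indeed, $\hat\Pi_r-\hat\chi_r$ does not act on later photons and gives zero when averaged over photon $r$. The squared norm of the sum is hence $\sum_r\langle\hat\chi_r-\hat\chi_r^2\rangle$. Each summand here exceeds neither $\langle\hat\chi_r\rangle$ nor $1-\langle\hat\chi_r\rangle$. By (\ref{tail}) and (\ref{chi}), the total is at most $CW(1+\delta+\delta^2)$, whose mean is again at most $CW$. Collecting the three terms, we get
\begin{equation}\label{raman}
\big\langle(\hat N_{\mathcal T}-K)^2\big\rangle\le C\,g^{-4/5}(K\ln K)^{1/10}.
\end{equation}
This is $o(K^{1/3})$ whenever $g\ge K^{-b}$ with a fixed $b<7/24$. The limit of the Kerr interferometer is thus surpassed by a causal medium with quantum and thermal noise, even when the phase per photon tends to zero.

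As a numerical illustration, take the value $\psi_0=3$ considered in Ref.~\cite{PC1} for a quartz fibre. For a rectangular pulse, the optimum (\ref{low}) is $Q=-0.49$ at $\eta=0.5$ and $Q=-0.88$ at $\eta=0.1$. The latter is $9.1$~dB below shot noise, and the limit (\ref{opt}) is $15.8$~dB. For the triangular response with $g=0.1$ and $K=10^9$, the bound (\ref{tri}) gives a variance below $24$, whereas the best displaced Kerr state has a variance of about $410$.

These results show that one SPM stage, a dispersive element and a time window can give the full noise suppression allowed by a fast nonlinearity. With an inertial nonlinearity they can give a smaller variance than any displaced Kerr state of the same large mean number of photons, without postselection or feedback. The latter conclusion is one of principle. It requires a memory that outlasts a very long train, and a phase per photon well above both the value $g\sim K^{-2/3}$ used in the interferometer and the values available in fibres. The output occupies many temporal modes, so it is not the single-mode Fock state sought in Refs.~\cite{Li,Meher}. We have not evaluated the constant in (\ref{raman}) or the tolerable damping, and we do not claim that (\ref{tri}) and (\ref{raman}) are optimal.

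\begin{thebibliography}{99}
\bibitem{KY} M. Kitagawa and Y. Yamamoto, Phys. Rev. A {\bf 34}, 3974 (1986).
\bibitem{Singh} R. Singh, A. E. Teretenkov, and A. V. Masalov, arXiv:2501.02405.
\bibitem{Sundar} K. Sundar, Phys. Rev. A {\bf 53}, 1096 (1996).
\bibitem{Li} M. Li \emph{et al.}, arXiv:2601.05118.
\bibitem{Meher} N. Meher, A. Pathak, and S. Sivakumar, arXiv:2602.13623.
\bibitem{Friberg} S. R. Friberg \emph{et al.}, Phys. Rev. Lett. {\bf 77}, 3775 (1996).
\bibitem{Lev} D. Levandovsky, M. Vasilyev, and P. Kumar, Opt. Lett. {\bf 24}, 43 (1999); see also A. Mecozzi and P. Kumar, Opt. Lett. {\bf 22}, 1232 (1997).
\bibitem{Uddin} S. Z. Uddin \emph{et al.}, arXiv:2311.05535.
\bibitem{Sloan} J. Sloan \emph{et al.}, arXiv:2509.03482.
\bibitem{PC1} F. Popescu and A. S. Chirkin, arXiv:quant-ph/0003042.
\bibitem{Ratner} D. Ratner, Z. Huang, and G. Stupakov, Phys. Rev. ST Accel. Beams {\bf 14}, 060710 (2011).
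\bibitem{Lauk} N. Lauk and M. Fleischhauer, arXiv:1512.08213.
\bibitem{PC2} F. Popescu and A. S. Chirkin, arXiv:quant-ph/0003028.
\bibitem{SH} M. Shirasaki and H. A. Haus, J. Opt. Soc. Am. B {\bf 7}, 30 (1990).
\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces} (Academic, New York, 1970).
\bibitem{Gacs} P. G\'acs and D. Sz\'asz, Ann. Probab. {\bf 3}, 597 (1975).
\bibitem{Boivin} L. Boivin, F. X. K\"artner, and H. A. Haus, Phys. Rev. Lett. {\bf 73}, 240 (1994).
\bibitem{Weiner} A. M. Weiner, D. E. Leaird, G. P. Wiederrecht, and K. A. Nelson, Science {\bf 247}, 1317 (1990).
\end{thebibliography}
\end{document}
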